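\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\Kany}{\overline{K}}

\title{Optimal recovery of the seed of uniform attachment trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large tree is grown by uniform attachment from a seed with $\ell$ vertices and is
observed without labels. We ask how large a set can be placed inside the seed, and how
small a set can cover it, with error probability $\epsilon$. Let $\Lambda=\log(\ell/\epsilon)$.
When the seed is a uniform random recursive tree, the answers are $(1+o(1))\ell/\Lambda$
(for $\ell\gg\Lambda^2$) and $\Theta\big((\ell+\sqrt\Lambda)\Lambda^{-3/4}e^{2\sqrt\Lambda}\big)$.
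We also determine, up to absolute constants, the size needed to cover a seed of unknown
shape, and we find the exact asymptotic size of the best confidence set for the root.
When the seed is a long path, the best algorithm misses
$(1+o(1))\log(1/\epsilon)/\log\log(1/\epsilon)$ of its vertices.
\end{abstract}

\section{Introduction}

\emph{Network archeology} tries to infer the early history of a growing network from
its present shape. Its basic test case is the \emph{uniform attachment} model, in which
each new vertex is joined to a uniformly chosen older one. The process starts from a
tree called the \emph{seed}. If the seed is a single vertex, the result is a
\emph{uniform random recursive tree}.

Bubeck, Devroye, and Lugosi \cite{BDL} showed that the root of such a tree can be
captured, with probability $1-\epsilon$, in a set whose size does not depend on the size
of the tree. They proved that $\exp(c\sqrt{\log(1/\epsilon)})$ vertices are necessary.
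Crane and Xu \cite{CX} showed that it is optimal to rank the vertices by the rumor
centrality of Shah and Zaman \cite{SZ}. Addario-Berry, Fontaine, Khanfir, Langevin, and
T\^etu \cite{AFKLT} proved that $\exp(C\sqrt{\log(1/\epsilon)})$ vertices suffice, leaving
the constant in the exponent undetermined. See Coll Josifov, Devroye, and Lugosi
\cite{CDL} for a comparison of centrality measures.

Larger seeds leave a permanent trace on the tree, by a theorem of Bubeck, Eldan, Mossel,
and R\'acz \cite{BEMR}. Lugosi and Pereira \cite{LP} asked how much of the seed can be
located, and gave algorithms for paths, stars, and random seeds. Devroye and Reddad
\cite{DR} covered an arbitrary seed with $\ell$ vertices and $j$ leaves by a set of size
$\ell j/\epsilon$, up to a logarithmic factor. B\"aumler, Briend, and Jorritsma \cite{BBJ}
obtained tail bounds for estimated arrival times, which also bear on random seeds.

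In this paper we give matching upper and lower bounds for paths, for random seeds, for
seeds of unknown shape, and for the root. Section \ref{sec:setup} states the results and
compares them with earlier ones. Section \ref{sec:proofs} contains the proofs, apart from
one moment bound that is left to the Appendix.

\section{Setup and results}
\label{sec:setup}

Let $S$ be a tree on $\{1,\ldots,\ell\}$. Put $T_\ell=S$ and, for $i>\ell$, form $T_i$ by
joining vertex $i$ to a uniformly random vertex of $T_{i-1}$. An algorithm knows $\ell$,
sees $T_n$ with its labels randomly permuted, and outputs a set $H$ of vertices. It may be
randomized. In the terminology of \cite{LP}, an algorithm of the \emph{first kind} succeeds
if $H\subset S$, and one of the \emph{second kind} succeeds if $S\subset H$. The size of
$H$ is fixed in advance.

Throughout,
\[
\epsilon\in(0,1/2],\qquad \Lambda=\log(\ell/\epsilon),
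\]
and $c,C$ are positive absolute constants that may change from line to line. We write
$f\asymp g$ if $cg\le f\le Cg$.

The optimal sizes defined below refer to error probability at most $\epsilon$ for all
sufficiently large $n$. The same sizes then suffice for every $n\ge\ell$, because an
algorithm can continue the attachment process on its own.

\subsection{Finding the seed when it is a path}

Lugosi and Pereira \cite[Theorems 1 and 2]{LP} recover all but $\gamma\ell$ vertices of a
seed path when $\gamma\ell\ge C\log(1/\epsilon)$. They show that half of the path may be
missed if $\ell$ is at most
\[
R=\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}~.
\]
Our first result gives the best error probability for every output size.

\begin{theorem}
\label{thm:path}
Let the seed be a path with $\ell$ vertices, and let $1\le k\le\ell$ and $n\ge4\ell$. Put
$\rho=\ell$ if $k=1$, and $\rho=\min(\ell-k+1,\lfloor\ell/2\rfloor)$ if $k\ge2$. The smallest
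error probability $p$ of an algorithm of the first kind that outputs $k$ vertices satisfies
\[
(c/\rho)^{\rho}\le p\le (C/\rho)^{\rho}~.
\]
\end{theorem}

Thus, for fixed $\eta>0$ and $\epsilon\to0$, there are three phases. If $\ell\le(1-\eta)R$,
no seed vertex can be found. If $(1+\eta)R\le\ell\le(2-\eta)R$, exactly one can. If
$\ell\ge(2+\eta)R$, the optimal number of missed vertices is $(1+o(1))R$, however long the
path is.

\subsection{Finding the first generations}

Now let $T_n$ be a uniform random recursive tree and regard $T_\ell$ as the seed. Let
$k(\ell,\epsilon)$ be the largest output size for algorithms of the first kind, and
$K(\ell,\epsilon)$ the smallest output size for algorithms of the second kind.

Theorem 5 of \cite{LP} gives $k(\ell,\epsilon)\ge c\ell/\Lambda$ for $\ell\ge C\Lambda^3$. A
union bound applied to \cite{BBJ} extends this to $\ell\ge C\Lambda^2$. In the other
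direction, Theorem 6 of \cite{LP} only shows that a fixed fraction of the seed is lost.

\begin{theorem}
\label{thm:first}
If $\Lambda^2/\ell\to0$, then $k(\ell,\epsilon)=(1+o(1))\,\ell/\Lambda$. Moreover, for all
$\ell$ and $\epsilon$,
\[
\left\lfloor\frac{\ell}{40\Lambda}\,e^{-8\Lambda^2/\ell}\right\rfloor
\le k(\ell,\epsilon)\le 1+\frac{C\ell}{\Lambda}\,e^{-c\Lambda^2/\ell}~.
\]
\end{theorem}

In particular, no algorithm recovers a constant fraction of a large random seed, even for
$\epsilon=1/2$. For small $\epsilon$, a second seed vertex becomes recoverable when $\ell$ is
of order $\log^2(1/\epsilon)/\log\log(1/\epsilon)$.

For the second kind, the bound of \cite{DR} is about $\ell^2/\epsilon$, and a union bound
applied to \cite{BBJ} gives about $\ell^{3/2}/\epsilon^{1/2}$, both up to logarithms. The
true order is much smaller.

\begin{theorem}
\label{thm:second}
For all $\ell$ and $\epsilon$,
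\[
K(\ell,\epsilon)\asymp\big(\ell+\sqrt\Lambda\big)\,\Lambda^{-3/4}\,e^{2\sqrt\Lambda}~.
\]
\end{theorem}

The case $\ell=1$ is the root-finding problem. Here we sharpen the estimate
$\exp(\Theta(\sqrt\Lambda))$ of \cite{BDL,AFKLT} to an asymptotic equivalent.

\begin{theorem}
\label{thm:root}
As $\epsilon\to0$,
\[
K(1,\epsilon)=(1+o(1))\,\frac{e^2}{2\sqrt\pi}\cdot
\frac{\exp\big(2\sqrt{\log(1/\epsilon)}\big)}{\log^{1/4}(1/\epsilon)}~.
\]
\end{theorem}

\subsection{Finding the seed when its shape is unknown}

Let $\Kany(\ell,\epsilon)$ be the smallest output size of an algorithm of the second kind
whose error probability is at most $\epsilon$ for \emph{every} seed with $\ell$ vertices.

\begin{theorem}
\label{thm:any}
For all $\ell$ and $\epsilon$,
\[
\Kany(\ell,\epsilon)\asymp \ell^{\min(1,\,\ell/\sqrt\Lambda)}\,\Lambda^{-1/4}\,e^{2\sqrt\Lambda}~.
\]
\end{theorem}

Hence every seed can be covered by $\ell\,(\ell/\epsilon)^{o(1)}$ vertices, and the worst
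seed is harder than a random one by a factor of at most $C\sqrt\Lambda$. Knowledge of the
shape can help. For large stars, and for seeds known to have few leaves, the bounds of
\cite{LP,DR} can be smaller, and we do not revisit those settings.

\section{Proofs}
\label{sec:proofs}

In all proofs, $n\to\infty$ first, with the other parameters fixed.

\subsection{Subtree sizes}
\label{sec:tools}

The facts in this section are standard or close to it. For a subtree $A$ of a tree $t$ and
a vertex $u\notin A$, let $N_A(u)$ be the number of vertices whose path to $A$ passes
through $u$, including $u$. Put
\[
\lambda(A)=\prod_{u\notin A}\frac1{N_A(u)}~.
\]
By the hook length formula, $t$ can be grown from $A$ in $(n-|A|)!\,\lambda(A)$ orders.
Hence the probability of observing $t$, with the seed placed at a given labelled copy $A$
of $S$, is
\begin{equation}
\label{eq:lik}
P_S(t,A)=\frac{(\ell-1)!\,(n-\ell)!}{n!\,(n-1)!}\,\lambda(A)~,
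\end{equation}
compare \cite{BDL,CX,DR}. Given $t$ and $A$, all orders are equally likely. Equivalently,
the order is generated by the following \emph{sampling rule}: pick a uniform vertex among
those not yet added, add the first missing vertex on the path from $A$ to it, and repeat.

Deleting the edges of a subtree $U$ of $T_n$ leaves one connected piece for each vertex of
$U$. We call these the \emph{components} of $U$.

\begin{lemma}
\label{lem:embed}
Let $U\supset S$ be a tree, and let $(n_u)_{u\in U}$ be positive integers with sum $n$. The
expected number of embeddings of $U$ in $T_n$ that fix $S$ and have component sizes $(n_u)$ is
\[
\binom{n-1}{\ell-1}^{-1}\prod_{u\in U\setminus S}\frac1{N_S(u)}~.
\]
Here $N_S(u)$ is the sum of $n_w$ over the vertices $w\in U$ whose path to $S$ passes
through $u$.
\end{lemma}

\begin{proof}
The component sizes of $S$ evolve as a P\'olya urn, so they are uniform over the
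compositions of $n$ into $\ell$ parts. Given these sizes, the components are independent
uniform random recursive trees. In such a tree with $N$ vertices, the expected number of
children of the root whose subtree has $j<N$ vertices is
\[
\binom{N-1}{j}\frac{(j-1)!\,(N-j-1)!}{(N-1)!}=\frac1j~.
\]
The same count gives equal weight to all pairs of recursive trees that can form this
subtree and its complement. Now add the vertices of $U\setminus S$ one by one, parents first.
\end{proof}

To pass to the limit we use a representation by uniform points, in the spirit of Devroye
\cite{Dev}. Cut $[0,1)$ at $\ell-1$ independent uniform points and give one interval to each
seed vertex. Each later vertex $i$ draws a new uniform point. If it falls in the interval
currently held by $j$, then $i$ is attached to $j$ and takes over the part of that interval
to the right of the point. The relative ranks of the points are independent and uniform, so
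this is the uniform attachment process.

The \emph{mass} $m(i)$ is the length of the interval that $i$ first receives. The
descendants of $i$ are the later points in this interval. By the Glivenko--Cantelli theorem,
their number divided by $n$ converges to $m(i)$ almost surely, uniformly in $i$. The
\emph{gaps at time $J$} are the lengths of the $J$ intervals held at that time, that is, the
masses of the components of $T_J$. They are uniform on the simplex, and each exceeds $x$
with probability $(1-x)^{J-1}$. Given the gaps, the components are independent rescaled
copies of the model with $\ell=1$. The largest gap tends to zero, so only finitely many
vertices have mass above any positive level.

The number of embeddings in Lemma \ref{lem:embed} with all $n_u\ge\delta n$ is bounded for
each $\delta>0$, so we may let $n\to\infty$ there. The component masses $(y_u)$ of the
embeddings of $U$ have intensity
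\begin{equation}
\label{eq:int}
(\ell-1)!\prod_{u\in U\setminus S}\frac1{m(u)}
\end{equation}
with respect to Lebesgue measure on the simplex (in $|U|-1$ coordinates).

Suppose now that $\ell=1$. Let $D(v)$ be the size of the subtree of $v$ in $T_n$, and let
$d(v)$ be the depth of $v$. Put
\[
w(v)=\prod_u m(u),\qquad w_n(v)=\prod_u \frac{D(u)}n~,
\]
where $u$ runs over the ancestors of $v$, including $v$ and excluding the root. By
(\ref{eq:int}), the masses along chains of $h$ vertices below the root have intensity
$\prod dm_j/m_j$ on $1>m_1>\cdots>m_h>0$. Therefore
\begin{equation}
\label{eq:mean}
\EXP\,\#\{v:m(v)\ge x\}=\frac1x,\qquad
\EXP\,\#\{v:d(v)=h,\ w(v)>e^{-L}\}=\frac{L^h}{(h!)^2}~.
\end{equation}
Note that $L^h/(h!)^2=e^{2\sqrt L}\,\PROB\{\mathrm{Poisson}(\sqrt L)=h\}^2$. Stirling's formula
gives, as $L\to\infty$,
\begin{equation}
\label{eq:I}
I(L):=\sum_{h\ge0}\frac{L^h}{(h!)^2}=(1+o(1))\frac{e^{2\sqrt L}}{2\sqrt\pi\,L^{1/4}}~.
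\end{equation}
It also shows that the terms on each side of $\sqrt L$ contribute $(1/2+o(1))I(L)$, and that
the terms with $|h-\sqrt L|>L^{1/3}$ contribute $O(e^{-cL^{1/6}})I(L)$.

Finally, multinomial and multivariate hypergeometric vectors $(R_i)$ are negatively
associated \cite{JP}. We only use the consequence that
$\PROB\{R_i\ge r_i\text{ for all }i\}\le\prod_i\PROB\{R_i\ge r_i\}$.

\subsection{Proof of Theorem \ref{thm:path}}

\paragraph{The algorithm.}
We use pairwise tests, in the manner of Le Cam and Birg\'e \cite{Bir}. Let $r=\rho-1$. A
\emph{candidate} is a path of $\ell$ vertices in $T_n$. Call a candidate $B$
\emph{plausible} if $\lambda(B)>\lambda(B')$ for every candidate $B'$ with
$|B\setminus B'|>r$. The algorithm outputs $k$ vertices common to all plausible candidates,
and an arbitrary set if no candidate is plausible.

We check that there are enough common vertices. Two plausible candidates share at least
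$\ell-r$ vertices, since otherwise each would beat the other. If $k=1$, the Helly property
of subtrees gives a common vertex.

If $k\ge2$, then $2r\le\ell-2$. Fix a plausible $A$ and number its vertices along the path.
Each plausible $B$ meets $A$ in an interval $[a_B,b_B]$. Let $a=a_B$ be the largest left end
and $b=b_{B'}$ the smallest right end. The common intersection is $[a,b]$, and
$a\le r+1<\ell-r\le b$. If $b_B=b$ or $a_{B'}=a$, then $[a,b]$ equals $A\cap B$ or
$A\cap B'$. Otherwise $a_{B'}<a<b<b_B$, so $B$ and $B'$ can leave $A$ only at different
vertices, and $[a,b]=B\cap B'$. In each case $[a,b]$ has at least $\ell-r\ge k$ vertices.

\paragraph{Its error.}
The algorithm succeeds if the true seed $A$ is plausible. Its error probability is
therefore at most $\sum_{d>r}Q_d$, where
\[
Q_d=\EXP\sum_{B:\,|A\setminus B|=d}\sqrt{\lambda(B)/\lambda(A)}~.
\]
It suffices to show that $Q_d\le C^d/d!$. Let $U$ be the smallest subtree containing
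$A\cup B$. The factors of $\lambda$ outside $U$ cancel, so Lemma \ref{lem:embed} gives
\begin{equation}
\label{eq:Q}
Q_d\le\binom{n-1}{\ell-1}^{-1}\sum_{U}\ \sum_{(n_u)}\
\prod_{u\in U\setminus A}N_A(u)^{-1/2}\prod_{u\in U\setminus B}N_B(u)^{-1/2}~.
\end{equation}
The outer sum is over the possible shapes of $U$ with $A$ and $B$ marked. Along a pendant
path, the sizes $N(u)$ decrease strictly and determine the $n_u$. Since
$\sum_{N\le M}N^{-1/2}\le2\sqrt M$, a pair of pendant paths of total length $d$ with all
sizes at most $M$ has total weight at most
\begin{equation}
\label{eq:pend}
\sum_{j=0}^d\frac{(2\sqrt M)^d}{j!\,(d-j)!}=\frac{(4\sqrt M)^d}{d!}~.
\end{equation}

Suppose $d<\ell$. Each of $A\setminus B$ and $B\setminus A$ is such a pair. Let $M\ge2d$ be
the sum of $n_u$ over their $2d$ vertices. By (\ref{eq:pend}), the choices for which this sum
is at most $M$ have weight at most
\[
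\frac{16^dM^d}{(d!)^2}\le\frac{32^d}{d!}\binom Md~.
\]
The remaining $n_u$ can be chosen in $\binom{n-M-1}{\ell-d-1}$ ways, and this number is
nonincreasing in $M$. Summation by parts gives
\[
Q_d\le\binom{n-1}{\ell-1}^{-1}\frac{32^d}{d!}\sum_M\binom{M-1}{d-1}\binom{n-M-1}{\ell-d-1}
=\frac{32^d}{d!}~.
\]

If $d=\ell$, then $U$ consists of a path joining $A$ to $B$, with a pair of pendant paths of
total length $\ell-1$ at each end. An edge of the joining path that splits $T_n$ into parts
of sizes $N$ and $n-N$ contributes $(N(n-N))^{-1/2}$ to (\ref{eq:Q}). The values of $N$ along
this path are strictly monotone. So joining paths of all lengths have total weight at most
$\exp\big(\sum_{N=1}^{n-1}(N(n-N))^{-1/2}\big)\le e^\pi$. By (\ref{eq:pend}) with $M=n$,
\[
Q_\ell\le\binom{n-1}{\ell-1}^{-1}e^\pi\frac{(16n)^{\ell-1}}{((\ell-1)!)^2}
\le e^\pi\frac{32^{\ell-1}}{(\ell-1)!}~.
\]
This proves the upper bound.

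\paragraph{The lower bound.}
Let $d=\ell-k+1$, let $U$ be a path with vertices $1,\ldots,\ell+d$, and let $A_1,A_2$ be its
first and last $\ell$ vertices. No set of $k$ vertices lies in both.

Extend the seed at one end by following first children $d$ times. In a uniform random
recursive tree with $N\ge2$ vertices, the subtree of the first child of the root has uniform
size in $\{1,\ldots,N-1\}$. So we obtain a copy of $U$, with seed $A_1$ and component sizes
$(n_i)$, with probability
\[
P_1=\binom{n-1}{\ell-1}^{-1}\prod_{i=\ell}^{\ell+d-1}\frac1{n_i+\cdots+n_{\ell+d}-1}~.
\]
Let $P_2$ be the mirror image of this formula, which corresponds to the seed $A_2$. In both
cases the components of $U$ are independent uniform random recursive trees given $(n_i)$.
Hence $2p\ge\sum_{(n_i)}\min(P_1,P_2)$.

Let $P_0$ be the uniform law on compositions of $n$ into $\ell+d$ parts. By Markov's
inequality, with $P_0$-probability at least $1/2$, the first $d+1$ parts and the last $d+1$
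parts each sum to at most $4(d+1)n/(\ell+d)$. Since $n\ge4\ell$,
\[
\binom{n-1}{\ell+d-1}\Big/\binom{n-1}{\ell-1}\ge\left(\frac n{2(\ell+d)}\right)^d~.
\]
On that event, therefore, $\min(P_1,P_2)\ge(8(d+1))^{-d}P_0$. Thus
$p\ge(8(d+1))^{-d}/4$, which settles the case $\rho=\ell-k+1$.

Finally, let $k\ge2$ and $\rho=\lfloor\ell/2\rfloor$. Let $U$ consist of three legs of lengths
$\rho,\rho,\ell-1-\rho$ joined at a center. It has $\ell+\rho$ vertices, and it contains
three paths of $\ell$ vertices whose only common vertex is the center. For each of them,
with probability at least $(\ell+\rho)^{-\rho}$, the tree $T_{\ell+\rho}$ is a copy of $U$
with the seed in that position. The later growth has the same law in the three cases, and
$H$ cannot lie in all three paths. So $p\ge(\ell+\rho)^{-\rho}/3\ge(4\rho)^{-\rho}/3$.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:first}}

We use the representation of Section \ref{sec:tools} with a one-vertex seed.

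\paragraph{The algorithm.}
As in \cite{LP}, output the $k$ vertices with the smallest values of $\psi(v)$, the size of
the largest connected component of $T_n-v$.

Divide $[0,1)$ into $M$ equal cells, fix $q<M/2$, and put $x=q/M$. The order in which the
cells first receive a random point is a uniform permutation. Call cell $i$, with
$q<i\le M-q$, \emph{early} if it receives a point before each of the cells
$i+1,\ldots,i+q$. The first vertex $v$ in an early cell has $x\le m(v)\le1-x$, and so
$\limsup\psi(v)/n\le1-x$. If all gaps at time $\ell$ are shorter than $x$, then for large $n$
all vertices outside $T_\ell$ are less central than such a $v$. The limiting error
probability is thus at most
\begin{equation}
\label{eq:early}
\ell e^{-x(\ell-1)}+\PROB\{\text{fewer than $k$ cells are early}\}~.
\end{equation}

For the general lower bound on $k(\ell,\epsilon)$ we may assume $\ell\ge16\Lambda$. Take $q=1$
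and $M=\lfloor\ell/(4\Lambda)\rfloor$, so that $M-1\ge\ell/(8\Lambda)$. The first term of
(\ref{eq:early}) is at most $\ell e^{-2\Lambda}\le\epsilon/4$. The early cells are the ascents
of a uniform permutation of $M-1$ elements. A permutation with fewer than $k$ ascents has at
most $k$ decreasing runs, and it is determined by the run to which each value belongs. So
the second term is at most
\[
\frac{k^{M-1}}{(M-1)!}\le\left(\frac{ek}{M-1}\right)^{M-1}~.
\]
This is at most $e^{-\Lambda-1}\le\epsilon/e$ when $k\le(\ell/(40\Lambda))e^{-8\Lambda^2/\ell}$.

For the sharp bound, fix $q$ and a small $\eta>0$. A cell is early with probability
$1/(q+1)$, and these events are independent within each residue class modulo $q+1$.
Chernoff's bound in each class shows that, for large $M$ and some $c_{q,\eta}>0$,
\begin{equation}
\label{eq:chernoff}
\PROB\{\text{fewer than $(1-\eta)M/(q+1)$ cells are early}\}\le e^{-c_{q,\eta}M}~.
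\end{equation}
Take $M=\lfloor(1-\eta)q\ell/\Lambda\rfloor$. If $\Lambda^2/\ell\to0$, then $\Lambda\to\infty$ and
$M/\Lambda\to\infty$. Both terms of (\ref{eq:early}) are then $o(\epsilon)$ for
$k=\lfloor(1-\eta)M/(q+1)\rfloor$. Letting $\eta\to0$ and $q\to\infty$ gives
$k(\ell,\epsilon)\ge(1-o(1))\ell/\Lambda$.

\paragraph{The converse when $\ell/\Lambda\to\infty$.}
We reveal the root to the algorithm and condition on the rooted tree and on $H$. Then
$T_\ell$ is generated by $\ell-1$ picks of the sampling rule. Up to an event of probability
$O(\ell^2/n)$, the picks are independent uniform vertices. A subtree not containing the root
can contain $i$ vertices of $T_\ell$ only if it receives at least $i$ picks. In particular,
if $x<1$ and $D(v)\le xn$, then
\begin{equation}
\label{eq:one}
\PROB\{v\notin T_\ell\mid\text{rooted tree}\}\ge(1-x)^\ell-o(1)~.
\end{equation}

Fix $\eta\in(0,1/2)$ and put $x=\Lambda/((1+\eta)\ell)$, which tends to $0$. Let $X$ be the
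number of vertices of mass at least $x$. By (\ref{eq:mean}), $xX$ has mean $1$. By
(\ref{eq:chernoff}) with $M=\lfloor q/x\rfloor$ and $q$ large, $\PROB\{xX<a\}\to0$ for every
$a<1$. Hence $xX\to1$ in probability.

Suppose $|H|\ge(1+3\eta)\ell/\Lambda$. With probability at least $0.9$, the set $H$ then
contains $j\ge\eta\ell/(2\Lambda)$ vertices with $D(v)\le xn$. The topmost of these vertices
have disjoint subtrees. If one of these subtrees contains more than $10\Lambda$ of the $j$
vertices, Markov's inequality bounds the conditional probability of success by
$\ell x/(10\Lambda)\le0.1$. Otherwise there are at least $j/(10\Lambda)$ subtrees, and each
must receive a pick. By negative association, this has probability at most
\[
\exp\left(-\frac j{10\Lambda}(1-x)^\ell\right)
\le\exp\left(-\frac{\eta\,\ell e^{-\Lambda}e^{\eta\Lambda/3}}{20\Lambda^2}\right)\le e^{-10\epsilon}~,
\]
since $\Lambda\ge\log\ell\to\infty$. The limiting error probability is at least
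$0.9\min(0.9,1-e^{-10\epsilon})>\epsilon$. Thus $k(\ell,\epsilon)\le(1+o(1))\ell/\Lambda$.

\paragraph{The converse in general.}
Let $A$ be a large constant. If $\Lambda^2\le A\ell$, the upper bound of the theorem follows
from the previous step, or from $k(\ell,\epsilon)\le\ell$ when $\ell$ is bounded. So assume
$\Lambda^2>A\ell$. Then $\Lambda$ is large and $\epsilon\le e^{-\Lambda/2}$. Put
\[
M_0=\max(4,32\ell/\Lambda),\quad
k'=\big\lceil3eM_0e^{-\Lambda/(12M_0)}\big\rceil,\quad
b=\lceil M_0/k'\rceil,\quad M=k'b~.
\]
For large $A$ we have $k'\le\lceil M_0\rceil$. Hence $M_0\le M\le3M_0$ and
$eb\le e^{\Lambda/(12M_0)}$.

Group the $M$ cells into $k'$ blocks of $b$ consecutive cells. Consider the event that the
first $M$ random points fall in distinct cells and fill every block from right to left. Its
probability is
\[
M!\,M^{-M}(b!)^{-k'}\ge(eb)^{-M}\ge e^{-\Lambda/4}~.
\]
On this event, the only vertices that can have mass at least $2/M$ are the root and the
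first vertex in the last cell of each of the blocks $1,\ldots,k'-1$. So, for large $n$, any
$k'+1$ vertices include one with $D(v)\le2n/M$. By (\ref{eq:one}), the limiting error
probability is at least $e^{-\Lambda/4}e^{-4\ell/M}\ge e^{-3\Lambda/8}>\epsilon$.

Hence $k(\ell,\epsilon)\le k'$. If $M_0=4$ then $k'=1$, and otherwise $k'$ is at most the
claimed bound.
\hfill$\square$

\subsection{Proof of the upper bounds in Theorems \ref{thm:second}--\ref{thm:any}}
\label{sec:upper}

Given a vertex $v$ and an edge of $T_n$, let $a$ be the fraction of vertices on the same
side of the edge as $v$. Call the edge \emph{thin for $v$} if $a<1/(\ell+1)$, and give it the
\emph{cost}
\[
s=\log\frac{1-a}{\ell a}>0~.
\]
The far side of a thin edge holds more than half of the tree, so the thin edges form a path
starting at $v$. If there are $h$ of them, with costs $s_1,\ldots,s_h$, the \emph{score} of
$v$ is
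\[
\Phi_n(v)=s_1+\cdots+s_h+g(h)~.
\]
The penalty $g$ is $g_1$ for an arbitrary seed and $g_2$ for a random seed, where
\[
g_1(h)=(h-\ell)_+\log\ell,\qquad g_2(h)=\sum_{i=1}^h\log\min(i,\ell)~.
\]
The algorithm outputs the vertices with the smallest scores. For $\ell=1$ both penalties
vanish, and this is the ranking by rumor centrality used in \cite{SZ,BDL,AFKLT}.

Define $\Phi(v)$ in the same way, using masses. Only finitely many edges can be thin for a
given $v$ as $n\to\infty$, so $\Phi_n(v)\to\Phi(v)$ almost surely. A vertex outside the seed
with $\Phi_n(v)\le L$ has a subtree of size at least $n/(1+\ell e^L)$. Hence all such vertices
eventually lie in a fixed finite set. It follows that the algorithm with output size $K$
succeeds for large $n$ if
\[
\max_{v\in S}\Phi(v)<L\qquad\text{and}\qquad\#\{v:\Phi(v)\le L\}\le K~.
\]
The next two lemmas treat these two conditions.

\begin{lemma}
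\label{lem:seed}
Let $\kappa=1$ if $\ell=1$, and $\kappa=7$ otherwise. Suppose that $S$ is arbitrary and
$g=g_1$, or that $S$ is a uniform random recursive tree and $g=g_2$. Then, for $L>\kappa$,
\[
\PROB\Big\{\max_{v\in S}\Phi(v)\ge L\Big\}\le\ell\,e^{-L+2\sqrt{\kappa L}}~.
\]
\end{lemma}

\begin{proof}
Condition on $S$. The thin edges of $v_0\in S$ form a path $v_0,\ldots,v_h$ that makes $j\le h$
steps in $S$ and then stays outside $S$. Fix $h$ and $v_0,\ldots,v_j$, and let $U$ be the
union of $S$ and the path. Deleting the edges of the path splits $U$ into pieces with
$b_0,\ldots,b_h$ vertices, where piece $i$ contains $v_i$. Let $\Delta_i$ be the total mass of
the components in piece $i$, and let $a_i=\Delta_0+\cdots+\Delta_{i-1}$. By (\ref{eq:int}),
$(a_1,\ldots,a_h)$ has intensity
\[
(\ell-1)!\prod_{i>j}\frac1{1-a_i}\prod_{i=0}^h\frac{\Delta_i^{b_i-1}}{(b_i-1)!}~.
\]
Put $B=b_0+\cdots+b_{h-1}$. If $j=h$, then $b_h=\ell-B$. If $j<h$, then $b_h=1$ and
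$B=\ell-1+h-j$. In both cases $(\ell-1)!/(b_h-1)!\le\ell^{B-h+j}$. Thinness gives
$\Delta_i\le1/\ell$ for $i<h$. Also $|da_i/ds_i|=a_i(1-a_i)\le(1-a_i)e^{-s_i}/\ell$. So the
costs have intensity at most
\[
\ell^{j-h}\,e^{-(s_1+\cdots+s_h)}\prod_{i<j}\frac1{(b_i-1)!}
\qquad\text{on } s_1>\cdots>s_h>0~.
\]
Let $W_j$ be the sum of $\prod_{i<j}1/(b_i-1)!$ over all paths $v_0,\ldots,v_j$ in $S$. Then
$W_j=0$ for $j\ge\ell$. For $\beta\in(0,1)$, bound the indicator of $\{\Phi\ge L\}$ by
$e^{\beta(\Phi-L)}$ and integrate, to get
\[
\PROB\Big\{\max_{v\in S}\Phi(v)\ge L\Big\}\le
e^{-\beta L}\sum_{h\ge0}\frac{(1-\beta)^{-h}}{h!}\sum_{j\le h}e^{g(h)}\ell^{j-h}\,\EXP W_j~.
\]
We show that the inner sum is at most $\ell\kappa^h$. The lemma then follows with
$1-\beta=\sqrt{\kappa/L}$. For $\ell=1$ the inner sum equals $1$.

Let $S$ be arbitrary. If a path in $S$ can be continued from $v_i$ in $r\ge1$ ways, then
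$b_i\ge r$ for each of them. As $r/(r-1)!\le2$, we get $W_j\le\ell2^j$. Moreover,
$e^{g_1(h)}\ell^{j-h}\le1$ for $j\le\min(h,\ell)$. So the inner sum is at most
$\ell\sum_{j\le h}2^j\le\ell3^h$.

Let $S$ be random. Fix $b_0,\ldots,b_{j-1}$ and the index $p$ of the vertex of the path
nearest to the root of $S$. There are at most $\ell$ choices of $v_p$. The path consists of
two chains descending from $v_p$, of lengths $p$ and $j-p$, and the subtree sizes in $S$
along them are prescribed. Given its size, the subtree of $v_p$ is a uniform random
recursive tree. By Lemma \ref{lem:embed}, the expected number of such pairs of chains is at
most the product of the reciprocals of the prescribed sizes. The sizes along each chain are
distinct, so this product is at most $1/(p!\,(j-p)!)$. Summing over $p$ and the $b_i$ gives
$\EXP W_j\le\ell(2e)^j/j!$. Since $e^{g_2(h)}\le j!\,\ell^{h-j}$, the inner sum is at most
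$\ell\sum_{j\le h}(2e)^j\le\ell7^h$.
\end{proof}

\begin{lemma}
\label{lem:count}
Let $g\in\{g_1,g_2\}$ and $G=\max\{e^{-hg(h)/L}:|h-\sqrt L|\le L^{1/3}\}$. As $L\to\infty$,
uniformly over seeds with $\ell\le e^L$, with probability at least $1-2e^{-2L}$,
\[
\#\{v:\Phi(v)\le L\}\le\ell\,I(L)\big((1+o(1))G+O(L^{-3/4})\big)~.
\]
\end{lemma}

\begin{proof}
Let $J=\ell\lceil L^7\rceil$, and let $y_1,\ldots,y_J$ be the gaps at time $J$. They are all at
most $1/(\ell L^5)$, except with probability $Je^{-(J-1)/(\ell L^5)}\le e^{-2L}$. Condition
on gaps with this property. Put $z_i=\ell y_i/(1-L^{-5})$, so that $z_i\le2L^{-5}$ and
$\sum_iz_i=(1+o(1))\ell$.

View the $i$-th component of $T_J$ as a tree of total mass $1$ rooted at $i$, with its own
functions $d$ and $w$. For $v\ne i$ in this component, all edges between $v$ and $i$ are thin
for $v$. As $g$ is nondecreasing,
\[
\Phi(v)\ge g(d(v))-\log\big(z_i^{d(v)}w(v)\big)~.
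\]
Let $X_i$ be the number of $v\ne i$ for which the right-hand side is at most $L$. The $X_i$
are independent, and $\#\{v:\Phi(v)\le L\}\le J+\sum_iX_i$.

By (\ref{eq:mean}) and the inequality $(1-x)_+\le e^{-x}$,
\[
\EXP X_i=\sum_{h\ge1}\frac{\big(L-g(h)-h\log(1/z_i)\big)_+^h}{(h!)^2}
\le\sum_{h\ge1}\frac{L^h}{(h!)^2}\,e^{-hg(h)/L}\,z_i^{h^2/L}~.
\]
For every $\alpha>0$ we have $\sum_iz_i^\alpha\le(1+o(1))\ell L^{8(1-\alpha)_+}$. This follows
from concavity if $\alpha<1$, and from $z_i\le1$ otherwise. For $\alpha=h^2/L$ with
$|h-\sqrt L|\le L^{1/3}$, the factor $L^{8(1-\alpha)_+}$ is $1+o(1)$. The other values of $h$
are negligible by the remark after (\ref{eq:I}). Hence
\[
\sum_i\EXP X_i\le\ell\,I(L)\big((1+o(1))G+O(L^{-1})\big)~.
\]

To control the fluctuations, apply Lemma \ref{lem:mgf} of the Appendix with
$\theta=L^{-1/2}$. In its notation, $X_i\le e^{\sqrt L}Z(z_i)$, and for large $L$
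\[
e^{\sqrt L}F(z_i)\le\exp\big(\sqrt L+\sqrt L\,(2L^{-5})^\theta\big)\le3L^{-5}e^{2\sqrt L}=:b~.
\]
So $\EXP e^{X_i/(2b)}\le2$. Put $t=L^2e^{-2\sqrt L}$, so that $2bt=6L^{-3}\le1$. Comparing
power series,
\[
\EXP e^{tX_i}\le1+t\EXP X_i+(2bt)^2\,\EXP e^{X_i/(2b)}\le\exp\big(t\EXP X_i+72L^{-6}\big)~.
\]
Since $72JL^{-6}\le144\ell L$, Markov's inequality shows that
$\sum_i(X_i-\EXP X_i)\le146\ell L/t$ with probability at least $1-e^{-2L}$. Both $J$ and
$146\ell L/t$ are $O(\ell I(L)L^{-3/4})$.
\end{proof}

We can now finish. We may assume that $\Lambda$ is large, since bounded values are handled
by decreasing $\epsilon$. Define $L$ by
\[
\sqrt L=\sqrt\kappa+\sqrt{\Lambda+\kappa+1}~.
\]
The two lemmas then give a total failure probability of at most
$\epsilon/e+2e^{-2L}<\epsilon$. By (\ref{eq:I}),
\[
I(L)=(1+o(1))\,\frac{e^{2\sqrt\kappa}}{2\sqrt\pi}\,\Lambda^{-1/4}e^{2\sqrt\Lambda}~.
\]
For $\ell=1$ we have $\kappa=G=1$, which gives the upper bound in Theorem \ref{thm:root}.

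For $|h-\sqrt L|\le L^{1/3}$ we have
\[
hg_1(h)/L=(1-\ell/\sqrt\Lambda)_+\log\ell+o(1)~,
\]
so $\ell G\le C\ell^{\min(1,\ell/\sqrt\Lambda)}$ for $g=g_1$. Also
$g_2(h)\ge h\log\min(h,\ell)-h$, so $\ell G\le C(1+\ell/\sqrt\Lambda)$ for $g=g_2$. The term
$\ell L^{-3/4}$ is smaller than both bounds. This gives the upper bounds in Theorems
\ref{thm:any} and \ref{thm:second}.
\hfill$\square$

\subsection{Proof of the lower bounds in Theorems \ref{thm:second}--\ref{thm:any}}

Again we may assume that $\Lambda$ is large. An algorithm that works for all seeds with
$\ell$ vertices also works for smaller seeds, as one sees by conditioning on $T_\ell$. In
particular, $\Kany$ is nondecreasing in $\ell$, and clearly so is $K$.

\paragraph{The root and small seeds.}
Let $\ell\le\sqrt\Lambda$ and let the seed be a path. Consider an algorithm with output size
$K$. We compare its error with its behaviour on a uniform random recursive tree.

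Root a tree $t$ at a vertex $o$. For $v$ at depth at least $\ell-1$, let $A_v$ consist of the
last $\ell$ vertices on the path from $o$ to $v$, with a fixed end of the seed placed at $v$.
Moving a one-vertex seed to its child $u$ multiplies $\lambda$ by
$D(u)/(n-D(u))\ge D(u)/n$. Adding a child $u$ to a seed multiplies $\lambda$ by $D(u)$. Hence
$\lambda(A_v)\ge n^{\ell-1}w_n(v)\lambda(o)$, and (\ref{eq:lik}) gives
\[
P_S(t,A_v)\ge(\ell-1)!\,w_n(v)\,P_{\{1\}}(t,o)~.
\]
Sum over $v\notin H$, average over $o$ with the posterior weights
$p(o)=\lambda(o)/\sum_u\lambda(u)$, and sum over $t$. The error probability is at least
\begin{equation}
\label{eq:com}
(\ell-1)!\ \EXP\Big[\,p(1)\sum_{v\notin H,\ d(v)\ge\ell-1}w_n(v)\Big]~,
\end{equation}
where the expectation refers to a uniform random recursive tree with root $1$.

Fix $\eta\in(0,1/4)$. Put $\Lambda'=\log((\ell-1)!/\epsilon)$ and
$\sqrt L=\sqrt{\Lambda'}+1-\eta$, so that $\ell-1\le\sqrt L$. Let $X$ be the number of vertices
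with $d(v)\ge\ell-1$ and $w(v)>e^{-L}$, and let $\nu=\EXP X$. By (\ref{eq:mean}),
$\nu\ge I(L)/3$, and $\nu=I(L)$ if $\ell=1$. Lemma \ref{lem:mgf} with $z=1$ and
$\theta=L^{-1/2}$ gives $\EXP X^2\le8e^{4\sqrt L}$. By the Paley--Zygmund inequality,
\[
\PROB\{X>(1-\eta)\nu\}\ge c\eta^2/\sqrt L~.
\]
By Section \ref{sec:upper}, some algorithm finds the root with error at most $L^{-2}$ using
at most $L$ vertices. The probability that the root is among these vertices and has
posterior weight below $L^{-3}$ is at most $L\cdot L^{-3}$. Hence
$\PROB\{p(1)<L^{-3}\}\le2L^{-2}$.

So, for large $n$, with probability at least $1/L$, we have $p(1)\ge L^{-3}$ and more than
$(1-\eta)\nu$ vertices satisfy $d(v)\ge\ell-1$ and $w_n(v)>e^{-L}$. If $K\le(1-2\eta)\nu$, then
(\ref{eq:com}) is at least
\[
(\ell-1)!\,L^{-4}e^{-L}\eta\nu\ge(\ell-1)!\,L^{-5}e^{-L+2\sqrt L}
\ge\epsilon\,L^{-5}e^{2\eta\sqrt{\Lambda'}}>\epsilon~.
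\]
Thus $K>(1-2\eta)\nu$. For $\ell=1$, letting $\eta\to0$ completes the proof of Theorem
\ref{thm:root}.

In general $2\sqrt{\Lambda'}=2\sqrt\Lambda+(\ell\log\ell)/\sqrt\Lambda+O(1)$, which proves
Theorem \ref{thm:any} for $\ell\le\sqrt\Lambda$. For $\sqrt\Lambda<\ell<2\sqrt\Lambda$, use
monotonicity and the seed size $\lfloor\sqrt\Lambda\rfloor-1$. Theorem \ref{thm:second} for
$\ell<2\sqrt\Lambda$ follows from $K(\ell,\epsilon)\ge K(1,\epsilon)$.

\paragraph{A second moment bound.}
From now on $\ell\ge2\sqrt\Lambda$ and $\ell_0=\lfloor\ell/2\rfloor$. We will construct events
$E_i$ and \emph{target} vertices $t_i$, with $t_i\in S$ on $E_i$, such that for some
$\mu\ge4\epsilon$
\begin{equation}
\label{eq:cs}
\sum_i\PROB(E_i)\le\mu,\qquad
\sum_{i\ne j}\PROB(E_i\cap E_j)\le\mu^2,\qquad
\sum_i\PROB(E_i,\ t_i\notin H)\ge0.95\mu~.
\end{equation}
Apply the Cauchy--Schwarz inequality to the number of $i$ for which $E_i$ occurs and
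$t_i\notin H$. It shows that the error probability is at least
$0.9\mu/(1+\mu)\ge1.2\epsilon$.

\paragraph{Large random seeds.}
Put $L=\Lambda-\sqrt\Lambda\log(2\sqrt\Lambda)$ and $q=\lceil\sqrt L\rceil\le\sqrt\Lambda$. Then
$I(L)\asymp\Lambda^{-3/4}e^{2\sqrt\Lambda}$. Suppose that $|H|\le\ell I(L)/640$.

Reveal $T_{\ell_0}$ and its position to the algorithm, and let $C_1,\ldots,C_{\ell_0}$ be its
components. Call $i$ \emph{large} if $|C_i|\ge n/\ell$. The fraction of the gaps at time
$\ell_0$ that exceed $1/\ell$ tends to $e^{-1/2}$ in probability as $\ell\to\infty$. So, with
probability at least $0.9$, at least $\ell/8$ indices are large. Condition on component sizes
for which this holds. It suffices to verify (\ref{eq:cs}) conditionally, as $0.9\cdot1.2>1$.

The components, with their internal arrival orders, are independent uniform random recursive
trees. Let $R_i$ be the number of the vertices $\ell_0+1,\ldots,\ell$ that join $C_i$. The
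vector $(R_i)$ is multivariate hypergeometric and independent of these trees. We have
$q\le\ell-\ell_0$ and
\[
\PROB\{\mathrm{Bin}(\ell-\ell_0,1/\ell)=q\}\ge(2q)^{-q}/3~.
\]
Hence $\PROB\{R_i\ge q\}\ge(2q)^{-q}/4$ for every large $i$, once $n$ is large.

For each large $i$, choose $h_i$ uniformly and independently in $\{1,\ldots,q\}$. Let $t_i$ be
the $h_i$-th vertex to join $C_i$ after $i$. It belongs to $T_\ell$ if $R_i\ge q$. Let $V_i$
be the set of $v\in C_i$ with $1\le d(v)\le q$ and $w_{|C_i|}(v)>e^{-L}$, both computed inside
$C_i$. By Fatou's lemma and (\ref{eq:mean}), $\EXP|V_i|\ge I(L)/4$ for large $n$.

By the sampling rule, given the shape of $C_i$, each $v\in V_i$ equals $t_i$ with probability
at least $e^{-L}/q$. We may therefore define $E_i\subset\{R_i\ge q,\ t_i\in V_i\}$, by tossing
a coin whose bias depends on the sizes, the shape of $C_i$, and $t_i$, so that
\[
\PROB\{E_i,\ t_i=v\mid\text{observation}\}=\delta:=\frac{e^{-L}(2q)^{-q}}{4q}
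\qquad\text{for all }v\in V_i~.
\]
Then
\[
\mu:=\sum_i\PROB(E_i)=\delta\sum_i\EXP|V_i|\ge\delta\ell I(L)/32\ge4\epsilon~,
\]
because $e^{-L}(2q)^{-q}\ge e^{-\Lambda}$. Independence of the components and negative
association of $(R_i)$ give $\PROB(E_i\cap E_j)\le\PROB(E_i)\PROB(E_j)$. Finally,
$\sum_i\PROB(E_i,\ t_i\in H)\le\delta|H|\le\mu/20$. This verifies (\ref{eq:cs}) and completes
the proof of Theorem \ref{thm:second}.

\paragraph{Large seeds of unknown shape.}
Put $L=\Lambda-6\sqrt\Lambda$, $q=\lceil\sqrt L\rceil\le\sqrt\Lambda$, and
$\nu=\sum_{h=1}^qL^h/(h!)^2$. Then $\nu\asymp\Lambda^{-1/4}e^{2\sqrt\Lambda}$. Suppose that
$|H|\le\ell_0\nu/100$.

We choose the seed at random. Start from a fixed tree with $\ell_0$ vertices and attach
$r=\lfloor\ell/(2q)\rfloor\ge1$ pendant paths, called \emph{legs}. Each leg independently has
a uniform length in $\{1,\ldots,q\}$ and a uniform attachment vertex in the fixed tree. The
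seed has $s\le\ell$ vertices. Let $t_i$ be the tip of leg $i$.

Let $x=1/(100\ell)$ and $(a)_h=a(a-1)\cdots(a-h+1)$. Suppose that leg $i$ has length $h$, and
that the subtrees of $T_n$ hanging from its vertices, away from the fixed tree, have sizes
$N_1>\cdots>N_h$. Call the leg \emph{faint} if $N_1\le xn$ and $\prod_j(N_j/(xn))>e^{-L}$.
Since $s-h\ge\ell_0\ge\ell/3$, a faint leg satisfies
\[
\omega:=\frac{(s-1)_h}{\ell_0q}\prod_j\frac{N_j}n\ \ge\ \frac{300^{-q}e^{-L}}{\ell_0q}=:\delta~.
\]
Let $E_i$ be the event that leg $i$ is faint and an independent coin of bias $\delta/\omega$
lands heads.

Given the seed, the limits $m_j$ of $N_j/n$ have density $(s-1)_h(1-m_1)^{s-h-1}$ on
$1>m_1>\cdots>m_h>0$. The last factor lies in $[0.99,1]$ when $m_1\le x$. Integrating as in
(\ref{eq:mean}) and averaging over $h$,
\[
0.99\,\delta\ell_0\nu\le\lim_n\PROB(E_i)\le\delta\ell_0\nu~.
\]
For two legs of lengths $h$ and $h'$, the joint density is at most
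$(s-1)_{h+h'}\le(s-1)_h(s-1)_{h'}$. Hence
$\lim_n\PROB(E_i\cap E_j)\le(\delta\ell_0\nu)^2$.

Next, condition on the legs other than $i$, and let $S^-$ be the seed without leg $i$. Given a
copy $A^-$ of $S^-$ in a tree $t$, the tip $v$ determines leg $i$, and hence $S$ and its copy
$A$. This choice of length and attachment vertex has prior probability $1/(\ell_0q)$. By
(\ref{eq:lik}),
\[
\frac{P_S(t,A)}{\ell_0q}=(1+o(1))\,\omega\,P_{S^-}(t,A^-)~.
\]
Multiply by $\delta/\omega$ and sum over $t$, $A^-$, and the tips $v\in H$ of faint legs. This
gives
\[
\PROB(E_i,\ t_i\in H)\le(1+o(1))\,\delta|H|\le(0.01+o(1))\,\delta\ell_0\nu~.
\]
So, for large $n$, (\ref{eq:cs}) holds with $\mu=1.01\,r\delta\ell_0\nu$. Moreover,
$\mu\ge\ell e^{-\Lambda}\nu/(4q^2)\ge4\epsilon$, because $300^q\le e^{6\sqrt\Lambda}$. The error
probability averaged over the random seed exceeds $\epsilon$, so it does for some fixed seed.
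This completes the proof of Theorem \ref{thm:any}.
\hfill$\square$

\section{Appendix}

We prove the moment bound used above. The idea is to compare the masses of the children of a
vertex with a Poisson process of intensity $dx/x$.

\begin{lemma}
\label{lem:mgf}
Consider the model with $\ell=1$. For $\theta,z\in(0,1]$, put
\[
Z(z)=\sum_v\big(z^{d(v)}w(v)\big)^\theta,\qquad F(z)=\exp(z^\theta/\theta)~.
\]
If $0\le t<1/F(z)$, then $\EXP e^{tZ(z)}\le1/(1-tF(z))$. In particular,
$\EXP e^{Z(z)/(2F(z))}\le2$ and $\EXP Z(z)^2\le8F(z)^2$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,\ldots$ be the masses of the children of the root. Apply (\ref{eq:int}) with $U$
a star. It shows that $k$-tuples of distinct children have intensity at most
$\prod dx_j/x_j$. Expanding the product, we get for every $f\ge0$
\begin{equation}
\label{eq:poisson}
\EXP\prod_j\big(1+f(zx_j)\big)\le\exp\left(\int_0^zf(y)\,\frac{dy}y\right)~.
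\end{equation}
Given the $x_j$, the subtrees of the children are independent rescaled copies of the whole
tree, and $Z(z)=1+\sum_j(zx_j)^\theta Z_j(zx_j)$.

By monotone convergence, it suffices to prove the bound for the sum over $d(v)\le h$. We use
induction on $h$. For $h=0$ the bound follows from $e^t\le1/(1-t)$. For the induction step,
note that $yF'(y)=y^\theta F(y)$. The induction hypothesis then gives
\[
\EXP e^{ty^\theta Z_j(y)}\le\frac1{1-ty^\theta F(y)}\le1+\frac{tyF'(y)}{1-tF(y)}
\qquad(0<y\le z)~.
\]
Since $F(0)=1$, (\ref{eq:poisson}) yields
\[
\EXP e^{tZ(z)}\le e^t\,\frac{1-t}{1-tF(z)}\le\frac1{1-tF(z)}~.\qedhere
\]
\end{proof}

\end{document}
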